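\documentclass[12pt,leqno]{article}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qbar}{{\overline{\QQ}}}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\Katz}{\mathrm{Katz}}
\newcommand{\Norm}{\mathrm{Norm}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Frob}{\mathrm{Frob}}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hspace*{.5cm}\hfill$\Box$\medskip}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

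\begin{document}

\title{Theta series and the minimal weight\\
of dihedral Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\rho$ be an odd irreducible mod~$p$ Galois representation induced from a
character $\chi$ of a quadratic field. We prove that the series
$\sum\chi(\fa)q^{\Norm(\fa)}$ is itself a Katz eigenform with the level, the
character and the minimal weight attached to~$\rho$. This gives, for every
prime~$p$, a direct proof of a theorem of Wiese, without the general theorems
on level and weight lowering. The weight is read off from the denominators of
a theta series at the cusps, and these are given by Gauss sums.
\end{abstract}

\section{Introduction}

Serre \cite{S87} attached to an odd irreducible continuous representation
$\rho:G_\QQ\to\GL_2(\Fpbar)$ a level $N_\rho$ (its conductor away from~$p$),
a character $\epsilon_\rho$ (the prime-to-$p$ part of its determinant) and a
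weight. Edixhoven \cite{E} adapted the weight to Katz modular forms, obtaining
the {\em minimal weight}~$k(\rho)$. We call $\rho$ {\em dihedral} if
$\rho\cong\Ind_{G_K}^{G_\QQ}\chi$ for a quadratic field $K$ and a character
$\chi:G_K\to\Fpbar^*$. We also view $\chi$ as a primitive ray class character,
extended by zero to the ideals that are not prime to its conductor.

The purpose of this note is to give a direct proof of the main theorem
of~\cite{W}, in the following explicit form.

\begin{thm}\label{main}
Let $p$ be a prime and $\rho=\Ind_{G_K}^{G_\QQ}\chi:G_\QQ\to\GL_2(\Fpbar)$ an
odd dihedral representation. Then
$$F=\sum_{0\neq\fa\subseteq\cO_K}\chi(\fa)\,q^{\Norm(\fa)}$$
is the $q$-expansion of a normalised eigenform in
$\cS_{k(\rho)}(\Gamma_1(N_\rho),\epsilon_\rho,\Fpbar)_\Katz$, and the Galois
representation of this eigenform is isomorphic to~$\rho$.
\end{thm}

When $\rho$ is ramified at~$p$, the proof in \cite{W} rests on the level and
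weight lowering theorems of Ribet, Edixhoven, Diamond and Buzzard
(\cite{R}, \cite{E}, \cite{D}, \cite{B}). We use none of these, nor the later
proof of Serre's conjecture~\cite{KW}. Our tools are class field theory,
Hecke's theta series, the $q$-expansion principle and Stickelberger's theorem.

There are two ideas. First, the weight of the reduction of a form with $p$ in
its level is bounded in terms of its denominators at the cusps. For a theta
series lifting $F$ this bound is precisely the expression $1+pa+b$ that
defines~$k(\rho)$. The congruence $\eta(z)\eta(23z)\equiv\Delta(z)$ modulo~$23$
is the case $K=\QQ(\sqrt{-23})$, $a=0$, $b=11$. Second, if $p=2$ and $K$ is
real, we have to allow an auxiliary prime $l=\fl\fl^\sigma$ in the level, and
we choose it with $\chi(\fl)\neq\chi(\fl^\sigma)$. Two theta series then
reduce to
$$F(q)-\chi(\fl)F(q^l)\qquad\text{and}\qquad F(q)-\chi(\fl^\sigma)F(q^l).$$
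So $F$ has level $N_\rho l$, and as $l$ can be varied, it has level~$N_\rho$.
For $\rho$ unramified at~$p$ only this second idea is needed.

Let us describe what we owe to earlier work. Rohrlich and Tunnell \cite{RT}
treated many cases with $p=2$ by means of theta series. Correcting the parity
by a quadratic character with one auxiliary prime is a trick of Serre recorded
there. Its use in the present generality, the comparison of conductors in
section~2 and the idea of playing off two auxiliary primes against each other
come from~\cite{W}. The primes used there satisfy
$\chi(\fl)=\chi(\fl^\sigma)=1$, which leads to an argument with oldforms and
the pigeonhole principle. For imaginary $K$, $p\ge5$ and Serre weight at most
$p-1$, Billerey and Nuccio \cite{BN} construct a form with complex
multiplication giving rise to~$\rho$, of level $N_\rho$ or~$p^2N_\rho$.
Removing $p$ from the level by a trace, at the price of a large weight, is a
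method of Serre (\cite{S73}, \S3; see also \cite{R}, \S2). Valuations of
newforms at the cusps are bounded through Gauss sums, for another purpose,
in~\cite{CNS}, and through symmetric functions of conjugates in~\cite{Z}.
Reductions of theta series of definite lattices of $p$-power level are studied
in~\cite{Sk}.

Section~2 makes $N_\rho$ and $k(\rho)$ explicit and provides the auxiliary
primes. Section~3 contains the bound for the weight, which is applied to theta
series in section~4. Theorem~\ref{main} is proved in section~5.

\section{Dihedral representations}

We fix a valuation $v$ on $\Qbar\subset\CC$ with $v(p)=1$ and identify its
residue field with~$\Fpbar$. A bar denotes reduction, $I\subset G_\QQ$ is the
inertia group of~$v$, and $\omega$ is the Teichm\"uller character modulo~$p$.
Frobenius elements are arithmetic.

Let $\rho=\Ind\chi$ be dihedral, $D$ the discriminant of $K$ and $\sigma$ its
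non-trivial automorphism. Irreducibility means that $\chi\neq\chi^\sigma$.
Let $\widetilde\chi$ be the Teichm\"uller lift of $\chi$ and $\ff(\chi)$ their
common conductor. An induced character is a sum of two lines permuted by the
group. The dimension of its invariants under a subgroup is the number of
orbits of lines on which the stabiliser acts trivially. This number is the
same for $\chi$ and~$\widetilde\chi$. By the formula for the Artin conductor
of $\Ind\widetilde\chi$, therefore,
\begin{equation}\label{cond}
N_\rho\ \text{ is the prime-to-$p$ part of }\ |D|\,\Norm(\ff(\chi)).
\end{equation}

We turn to the weight. As $\chi$ has order prime to~$p$, its component at a
prime $\fp\mid p$ is a character of $(\cO_K/\fp)^*$. Thus, after embedding
$\cO_K/\fp$ in $\Fpbar$, we have
$$\chi((\alpha))=(\alpha\bmod\fp)^{n_\fp},\qquad 0\le n_\fp<\Norm(\fp)-1,$$
for totally positive $\alpha$ prime to $\fp$ and congruent to $1$ modulo the
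rest of the conductor. We say that we are in the {\em wild case} if $p=2$
divides~$D$, and in the {\em tame case} otherwise.

For $x\in\ZZ_{(p)}/\ZZ$ let $\phi_x:I\to\Fpbar^*$ send $s$ to the reduction of
$s(p^x)/p^x$. The mod~$p$ cyclotomic character restricts to $\phi_{1/(p-1)}$.
By local class field theory, $\chi$ is given on the inertia group at $\fp$ by
the $n_\fp$-th power of the fundamental character
$s\mapsto s(\varpi)/\varpi$, where $\varpi^{\Norm(\fp)-1}$ is a uniformiser
of~$K_\fp$ (\cite{S72}, proposition~3; the inverse occurring there disappears
on passing from id\`eles to ideals). Hence in the tame case
$\rho|_I\cong\phi_{x_1}\oplus\phi_{x_2}$, where the {\em exponents}
$0\le x_1\le x_2<1$ are, up to order, as follows.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.6}
\begin{array}{l|cc}
p=\fp\fp^\sigma\text{ split}
 &\frac{n_\fp}{p-1}&\frac{n_{\fp^\sigma}}{p-1}\\
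p\text{ inert, }n_\fp=n_0+pn_1\text{ in base }p\quad
 &\frac{n_0+pn_1}{p^2-1}&\frac{n_1+pn_0}{p^2-1}\\
p\text{ odd and ramified}
 &\frac{n_\fp}{2(p-1)}&\frac{n_\fp}{2(p-1)}+\frac12
\end{array}
\end{equation}
The definition of the minimal weight (\cite{E}, definition~4.3) consists in
writing $(x_1,x_2)$ either as $\bigl(\frac a{p-1},\frac b{p-1}\bigr)$ with
$0\le a\le b\le p-2$ or as $\bigl(\frac{pa+b}{p^2-1},\frac{a+pb}{p^2-1}\bigr)$
with $0\le a<b\le p-1$, and putting
\begin{equation}\label{weight}
k(\rho)=1+pa+b.
\end{equation}
In both cases the integers $a$ and $b$ are determined by
\begin{equation}\label{ab}
a=\lfloor(p-1)x_1\rfloor,\qquad a+b=(p-1)(x_1+x_2).
\end{equation}

In the wild case $\cO_K/\fp$ has two elements, so $\chi$ is unramified
at~$\fp$. Locally at~$2$, $\rho$ is then an unramified twist of the
permutation representation of $K_\fp|\QQ_2$. Serre's weight is $2$ if $v(D)=2$
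and $4$ if $v(D)=3$ (\cite{S87}, 2.6), and the minimal weight is $2$ and $3$
respectively (\cite{E}, remark~4.4). So (\ref{weight}) remains true if we put
\begin{equation}\label{abwild}
a=\tfrac12v(D)-1\in\{0,\tfrac12\},\qquad b=1.
\end{equation}
In all cases $\det\rho=\epsilon_\rho\,\overline\omega^{\,k(\rho)-1}$, and
$k(\rho)>1$ exactly when $\rho$ is ramified at~$p$.

\begin{lem}\label{aux}
Let $p=2$ and let $K$ be real. There are infinitely many primes
$l\nmid2N_\rho$, split in $K$ as $\fl\fl^\sigma$, such that
$\chi(\fl)\neq\chi(\fl^\sigma)$ and some quadratic character $\xi$ of $G_K$ is
ramified exactly at $\fl$ and at one real place.
\end{lem}

\pf
Let $C$ be the narrow ray class group of $K$ modulo $4N_\rho$. The character
$\chi/\chi^\sigma$ of $C$ is non-trivial of odd order, so it is non-trivial on
a class $y$ of odd order~$m$. Let $w$ be the class of an ideal $(\alpha)$ with
$\alpha\equiv1\bmod4N_\rho$ and $\alpha\alpha^\sigma<0$. Then $w^2=1$, so
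$\chi(w)=\chi^\sigma(w)=1$. The class $wy$ contains infinitely many primes
$\fl$ of degree one, and they satisfy $\chi(\fl)\ne\chi(\fl^\sigma)$. Since
$\fl^m$ lies in~$w$, it has a generator $\lambda\equiv1\bmod4$ of negative
norm. As $m$ is odd, $K(\sqrt\lambda)|K$ has the required ramification.
\qed

\section{On denominators and weights}

All classical forms will be forms on congruence subgroups with coefficients in
a number field. For $h$ of weight $k$ and $\gamma\in\SL_2(\ZZ)$, whose bottom
row is always written $(c,d)$, we put $(h|\gamma)(z)=(cz+d)^{-k}h(\gamma z)$.
This is again such a form. We let $v(h)$ be the least valuation of a Fourier
coefficient of~$h$; it exists because denominators are bounded.

We need the following standard facts on Katz forms (\cite{K}, chapter~1 and
2.0). Let $L\ge3$ be a multiple of $N$ prime to~$p$, and $X(L)$ the connected
modular curve of full level $L$ over~$\Fpbar$. Then
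$\cS_k(\Gamma_1(N),\epsilon,\Fpbar)_\Katz$ is the space of sections $f$ of
$\underline\omega^{\otimes k}$ on $X(L)$ that vanish at the cusps and satisfy
$f|\gamma=\epsilon(d)f$ for $\gamma\in\Gamma_0(N)$. A meromorphic section of
given weight is determined by its $q$-expansion at~$\infty$, so we regard
these spaces as spaces of power series. A classical form $h$ of level prime to
$p$ with $v(h)\ge0$ reduces to a Katz form of the same level and weight and
the reduced character. The Hasse invariant $A$ has level~$1$, weight $p-1$ and
$q$-expansion~$1$.

\begin{prop}\label{crit}
Let $0\le a\le b$ be elements of $\frac12\ZZ$ such that $k=1+pa+b$ is an
integer. Let $\epsilon$ be a Dirichlet character modulo~$N$, where $p\nmid N$.
Let $\mu=\omega^{k-1}$ if $p$ is odd, and let $\mu$ be any character
modulo~$8$ if $p=2$. Suppose that $g\in\cS_1(\Gamma_1(Np^3),\epsilon\mu,\Qbar)$
satisfies, for all $\gamma\in\SL_2(\ZZ)$,
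\begin{equation}\label{bounds}
(p-1)\,v(g|\gamma)\ \ge\
\begin{cases}
-(a+b)&\text{if }v(c)=0,\\
-a&\text{if }v(c)=1,\\
0&\text{if }v(c)\ge2.
\end{cases}
\end{equation}
Then $\overline g\in\cS_k(\Gamma_1(N),\overline\epsilon,\Fpbar)_\Katz$.
\end{prop}

\pf
Put $B_j(z)=\Delta(z)^{p^j}/\Delta(p^jz)$. It has weight $12(p^j-1)$ on
$\Gamma_0(p^j)$ and reduces to~$1$. Given $\gamma$, let $i=\max(j-v(c),0)$.
Then $\mat{p^j}001\gamma\in\SL_2(\ZZ)\mat{p^{j-i}}{t}{0}{p^i}$ for some
integer~$t$, whence
$B_j|\gamma=p^{12i}\Delta(z)^{p^j}/\Delta\bigl((p^{j-i}z+t)/p^i\bigr)$.
So $B_j$ is holomorphic at the cusps, and
\begin{equation}\label{B}
v(B_j|\gamma)=12\max(j-v(c),0).
\end{equation}

We first show that $\overline g$ has level $N$ in some weight. For an odd
primitive character $\nu$ we have the Eisenstein series
$1+\frac2{L(0,\nu)}\sum_{n\ge1}\sum_{t\mid n}\nu(t)q^n$ of weight one and
character~$\nu$. It reduces to $1$ if $p$ is odd and $\nu=\omega^{-1}$, since
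$L(0,\nu)=-\frac1p\sum_{t=1}^{p-1}t\nu(t)$ has valuation~$-1$. It also reduces
to $1$ if $p=2$ and $\nu$ has conductor $4$ or~$8$, since $L(0,\nu)$ is then
$\frac12$ or~$1$. A suitable product $E$ of these series thus has character
$\mu^{-1}$, weight congruent to $k-1$ modulo $p-1$, and reduction~$1$.
The trace
$$\sum_{\gamma\in(\Gamma_1(N)\cap\Gamma_0(p^3))\backslash\Gamma_1(N)}
(gEB_3^n)|\gamma$$
is a cusp form of level $N$, character $\epsilon$ and some weight $k+(p-1)e$.
For large $n$ we have $e\ge0$, and by (\ref{B}) the terms of all non-trivial
cosets have positive valuation. The trace then reduces to a Katz cusp form
with $q$-expansion~$\overline g$. Dividing by $A^e$ gives a {\em meromorphic}
form $f$ of weight~$k$, level $N$ and character~$\overline\epsilon$, which
vanishes at the cusps and has $q$-expansion~$\overline g$.

It remains to see that $f$ has no poles. Put $m=24(p-1)$ and
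$$H=g^m\,B_1^{2(b-a)}B_2^{2a}.$$
This form has weight $m\bigl(1+(b-a)+(p+1)a\bigr)=mk$ and reduces
to~$\overline g^{\,m}$. By (\ref{B}), the last two factors contribute
$24(a+b)$, $24a$ and $0$ to $v(H|\gamma)$ in the three cases
of~(\ref{bounds}). Hence $v(H|\gamma)\ge0$ for every~$\gamma$. In
$$\prod_{\gamma\in\Gamma_1(Np^3)\backslash\SL_2(\ZZ)}(X-H|\gamma)
=X^s+C_1X^{s-1}+\dots+C_s,$$
each $C_i$ is therefore a holomorphic form of level one and weight $imk$ with
$v(C_i)\ge0$. As $H$ is a root of this polynomial, comparison of
$q$-expansions gives
$$f^{ms}+\overline C_1f^{m(s-1)}+\dots+\overline C_s=0.$$
At a pole of $f$ the first term would have a pole of higher order than all the
others, which is impossible.
\qed

\section{On theta series}

We keep the notation of section~2. An {\em admissible lift} of $\chi$ is a
character $\psi:G_K\to\Qbar^*$ of finite order which reduces to~$\chi$, is at
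most tamely ramified above~$p$, and for which $\Ind\psi$ is odd. Its component
at $\fp\mid p$ is the Teichm\"uller lift of that of~$\chi$. Write
$$M=|D|\,\Norm(\ff(\psi))=Np^r,\qquad p\nmid N.$$
In the tame case $r$ is the number of non-zero exponents, by~(\ref{table}).
In the wild case $r=v(D)\le3$. Let $S=\mat0{-1}10$. We shall use three
classical results.

\smallskip
{\em Hecke's theorem} (\cite{M}, \S\S3.3 and 4.8). For admissible $\psi$, the
series $\theta_\psi=\sum_\fa\psi(\fa)q^{\Norm(\fa)}$ is a cusp form of weight
one, level $M$ and character $\det\Ind\psi$. The functional equation of
$L(s,\psi)$ reads
\begin{equation}\label{fe}
(\theta_\psi|S)(z)=\frac{\zeta}{\sqrt{|D|}\;\tau(\psi^{-1})}\;
\theta_{\psi^{-1}}(z/M).
\end{equation}
Here $\zeta$ is a root of unity, and $\tau(\psi^{-1})$ is the Gauss sum of the
character of $(\cO_K/\ff(\psi))^*$ that sends a totally positive $\alpha$ to
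$\psi((\alpha))^{-1}$. It is a product of local Gauss sums, and those at
primes not above $p$ have valuation~$0$.

\smallskip
{\em Stickelberger's theorem} (\cite{Wa}, \S6.2). Let $\kappa\subset\Fpbar$ be
a finite field and $0\le n<|\kappa|-1$. The Gauss sum of the Teichm\"uller lift
of the character $u\mapsto u^{-n}$ of $\kappa^*$ has valuation $s(n)/(p-1)$,
where $s(n)$ is the sum of the digits of $n$ in base~$p$.

\smallskip
{\em The $q$-expansion principle at $p$} (\cite{DR}, VII, corollaire~3.12).
If $h$ is a form on $\Gamma(Np^r)$ with $p\nmid N$, then $v(h|\gamma)=v(h)$
for all $\gamma\in\Gamma(p^r)$.

\begin{prop}\label{theta}
Let $\psi$ be an admissible lift of $\chi$, and define $a,b$ by (\ref{ab})
or~(\ref{abwild}). Then $g=\theta_\psi$ satisfies~(\ref{bounds}).
\end{prop}

\pf
We have $\Gamma_0(p^r)=\Gamma_0(M)\Gamma(p^r)$, and $\Gamma(p^r)$ is normal in
$\SL_2(\ZZ)$. By the $q$-expansion principle, $v(g|\gamma)$ thus depends only
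on the class of the cusp $\gamma\infty$ modulo $\Gamma_0(p^r)$. If $v(c)\ge r$,
this is the class of~$\infty$, and $v(g|\gamma)=v(g)=0$. If $v(c)=0$, it is
the class of $S\infty$. By (\ref{fe}) and Stickelberger's theorem,
\begin{equation}\label{zero}
-v(\theta_\psi|S)=\frac{v(D)}2+\sum_{\fp\mid p}\frac{s(n_\fp)}{p-1}
=\frac{a+b}{p-1}.
\end{equation}
Indeed, the middle term is $x_1+x_2$ in each row of~(\ref{table}), and it is
$v(D)/2$ in the wild case.

This leaves the cusps $t/p$ with $p\nmid t$ when $r\ge2$, and the cusp $1/4$
when $p^r=8$. Put $g_t(z)=g(z+t/p)$. For $\gamma=\mat t*pd$ one has
$(g|\gamma)(z)=p\,(g_t|S)(p^2z+pd)$. So at $t/p$ we must prove
\begin{equation}\label{goal}
v(g_t|S)\ge-1-\frac a{p-1}.
\end{equation}
We note that for $h$ of weight one and $n\ge1$,
\begin{equation}\label{V}
h(nz)|S=n^{-1}\,(h|S)(z/n).
\end{equation}

{\em The tame case.} Here $r=2$, so $x_1>0$ and $g$ only involves powers $q^n$
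with $p\nmid n$. Expanding $n\mapsto e^{2\pi itn/p}$ in characters of
$(\ZZ/p\ZZ)^*$ gives
$$g_t=\frac1{p-1}\sum_{j=0}^{p-2}\omega^j(t)\,G_j\,h_j,\qquad
h_j=\sum_{(\fa,p)=1}\psi_j(\fa)q^{\Norm(\fa)}.$$
In this formula $G_j=\sum_{u=1}^{p-1}\omega^{-j}(u)e^{2\pi iu/p}$ has valuation
$\frac j{p-1}$, and $\psi_j=\psi\cdot(\omega^j\circ\Norm)$ is an admissible
lift of a twist of~$\chi$, with exponents $x_i+\frac j{p-1}$ modulo~$1$.
By~(\ref{zero}), $-v(\theta_{\psi_j}|S)$ is the sum of these exponents, taken
in~$[0,1)$.

One passes from $\theta_{\psi_j}$ to $h_j$ by applying
$h\mapsto h(z)-\psi_j(\fp)h(\Norm(\fp)z)$ for each $\fp\mid p$ at which
$\psi_j$ is unramified. By (\ref{V}) each step lowers $v(h|S)$ by at most
$v(\Norm(\fp))$, and by (\ref{table}) these amounts add up to the number of
exponents equal to zero. Hence
$$v(h_j|S)\ge-(y_1+y_2),\qquad\text{where }y_i\in(0,1],\quad
y_i\equiv x_i+\tfrac j{p-1}\bmod1.$$
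Now $y_2\le1$, and $y_1\le x_1+\frac j{p-1}$ because $x_1>0$. So
$(p-1)(y_1+y_2-1)-j$ is at most $(p-1)x_1$. By (\ref{ab}) it is an integer,
and therefore at most~$a$. This says that
$v(G_j)+v(h_j|S)\ge-1-\frac a{p-1}$, which proves~(\ref{goal}).

{\em The wild case.} Let $2\cO_K=\fp^2$ and $u=\psi(\fp)$, a root of unity.
The ideals of even norm are the multiples of~$\fp$, so
\begin{equation}\label{half}
g(z\pm\tfrac12)=2u\,g(2z)-g(z).
\end{equation}
Now (\ref{V}) and (\ref{zero}) give $v(g_t|S)\ge v(g|S)=-1-a$, which
is~(\ref{goal}). If $r=3$, the class of $1/4$ is represented by
$\gamma=\mat10{M/2}1=S\mat1{-M/2}01S^{-1}$. By~(\ref{fe}), and by
(\ref{half}) for $\psi^{-1}$, the form $h=g|S$ satisfies
$h(z-M/2)=2u^{-1}h(2z)-h(z)$. Applying $S^{-1}=-S$ and using (\ref{V}), we
find $(g|\gamma)(z)=u^{-1}g(z/2)-g(z)$, so $v(g|\gamma)\ge0$.
\qed

\begin{cor}\label{red}
If $\psi$ is an admissible lift of $\chi$ and $N$ is the prime-to-$p$ part of
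$|D|\,\Norm(\ff(\psi))$, then
$\overline{\theta_\psi}\in
\cS_{k(\rho)}(\Gamma_1(N),\epsilon_\rho,\Fpbar)_\Katz$.
\end{cor}

\pf
Write $\det\Ind\psi=\epsilon\mu$ with $\epsilon$ modulo $N$ and $\mu$
modulo~$p^r$, where $r\le3$. This character reduces to $\det\rho$, so
$\overline\epsilon=\epsilon_\rho$ and
$\overline\mu=\overline\omega^{\,k(\rho)-1}$. For odd $p$ the character $\mu$
is tame, hence equal to $\omega^{k(\rho)-1}$. In view of (\ref{weight}), the
claim follows from propositions \ref{theta} and~\ref{crit}.
\qed

\section{Proof of the principal result}

{\bf Proof of theorem \ref{main}.}
Write $k=k(\rho)$ and $N=N_\rho$. Suppose first that $p$ is odd or $K$ is
imaginary. Then $\Ind\widetilde\chi$ is odd: in the first case because $\rho$
is odd, in the second because complex conjugation exchanges the two lines.
So $\widetilde\chi$ is admissible, and by (\ref{cond}) and
corollary~\ref{red} the series $F=\overline{\theta_{\widetilde\chi}}$ lies in
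$\cS_k(\Gamma_1(N),\epsilon_\rho,\Fpbar)_\Katz$.

Suppose now that $p=2$ and $K$ is real. Take $l$ and $\xi$ from
lemma~\ref{aux}. Having odd order, $\widetilde\chi$ is unramified at both real
places. Hence $\widetilde\chi\xi$ and $\widetilde\chi\xi^\sigma$ are admissible
lifts of~$\chi$, with conductors $\ff(\chi)\fl$ and $\ff(\chi)\fl^\sigma$.
Their theta series reduce to
$$F(q)-\chi(\fl)F(q^l)\qquad\text{and}\qquad F(q)-\chi(\fl^\sigma)F(q^l).$$
By corollary~\ref{red} both lie in
$\cS_k(\Gamma_1(Nl),\epsilon_\rho,\Fpbar)_\Katz$. Since
$\chi(\fl)\neq\chi(\fl^\sigma)$, so does~$F$. We apply this to two primes
$l_1\neq l_2$. The two resulting sections on $X(Nl_1l_2)$ have the same
$q$-expansion~$F$, so they are equal. The law $F|\gamma=\epsilon_\rho(d)F$
thus holds on $\Gamma_0(Nl_1)$ and on $\Gamma_0(Nl_2)$. By the Chinese
remainder theorem the images of these groups in $\SL_2(\ZZ/Nl_1l_2\ZZ)$
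generate that of~$\Gamma_0(N)$. So again
$F\in\cS_k(\Gamma_1(N),\epsilon_\rho,\Fpbar)_\Katz$.

Finally, the coefficients $a_n(F)$ are the reductions of those of the Artin
$L$-series of $\Ind\widetilde\chi$, a representation with the same kernel
as~$\rho$. So they are multiplicative, $a_1(F)=1$, and for every prime~$l$
$$\sum_{i\ge0}a_{l^i}(F)X^i=(1-a_l(F)X+\delta_lX^2)^{-1}.$$
Here $a_l(F)$ and $\delta_l$ are the trace and the determinant of
$\rho(\Frob_l)$ if $\rho$ is unramified at~$l$, and $\delta_l=0$ otherwise.
Thus $\delta_l=\epsilon_\rho(l)l^{k-1}$ for all~$l$, with $\epsilon_\rho(l)=0$
for $l\mid N$. This includes $l=p$, because $k>1$ exactly when $\rho$ is
ramified at~$p$. The formula for Hecke operators on $q$-expansions now gives
$T_lF=a_l(F)F$ for all~$l$. The Galois representation of $F$ is $\rho$ by the
theorems of Chebotarev and Brauer--Nesbitt.
\qed

\end{document}
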